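\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ur}{\underline{r}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\title{The growth of slopes at every weight\\ for definite unitary groups}
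\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a definite unitary group of rank $n$ split at $p$, we determine the order of growth of the Newton polygon of $U_p$ at every $p$-adic weight. Put $d=n(n-1)/2$. For large $x$, the polygon lies between two multiples of
$h^{-1/d}x^{1+1/d}\prod_{i<j}\min(1,v(T_i-T_j))^{1/d}$,
where $h$ is the class number and the $T_i$ are the coordinates of the weight. The two constants depend only on $n$ and $p$. This sharpens a lower bound of Ye, and extends her upper bound from special weights and special values of $x$ to all weights and all large $x$. The main step uses $p$-adic differential equations to construct Hecke operators away from $p$ that separate small slopes from large ones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and statement of main theorem}

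A basic question about an eigenvariety is how many points of bounded slope lie over a given weight. For the eigencurve of Coleman and Mazur \cite{cm} and its relatives, much is known. Wan \cite{wan} bounded the Newton polygon of $U_p$ from below by a parabola. Liu, Wan and Xiao \cite{lwx} found matching upper and lower bounds near the boundary of weight space for definite quaternion algebras. The ghost conjecture describes the polygon at all weights, and Liu, Truong, Xiao and Zhao \cite{ltxz} proved it under a local hypothesis on the residual representation (see also \cite{wang}). In higher rank, the reference point is the work of Ye \cite{ye}, which improved an earlier bound of Chenevier \cite{chenevier}. To describe it we need some notation.

Let $p$ be any prime, and put $q=4$ if $p=2$ and $q=p$ otherwise. Normalize the valuation of $\Cp$ by $v(p)=1$. Let $E$ be an imaginary quadratic field in which $p$ splits, and let $G/\Q$ be the unitary group of a definite hermitian space of dimension $n\ge2$ over $E$. Put $d=n(n-1)/2$. Fix a neat level $\mathscr{U}=\mathscr{U}^p\Iw_p$ that is Iwahori at $p$, and let $h=\#\,G(\Q)\backslash G(\mathbb{A}_f)/\mathscr{U}$.

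A \emph{weight} $w\in\W(\Cp)$ is an $n$-tuple of continuous characters $w_i:\Z_p^\times\to\Cp^\times$. Its coordinates are $T_i=w_i(\exp q)-1$. Let $\NP_w$ be the Newton polygon of $\det(1-XU_p)$ on overconvergent forms of weight $w$. Let $\NN_w(\lambda)$ be the number of its slopes that are at most $\lambda$, counted with multiplicity.

Ye normalizes $T_n=0$ and proves three things.
\begin{itemize}
\item If $v(T_i)<1$ for $i<n$, then $\NP_w(x)\ge(Ax^{1+1/d}-C)\min_iv(T_i)$.
\item If $w$ is dominant and locally algebraic, and satisfies conditions on its conductors and its algebraic part, then $\NP_w$ obeys an upper bound of order $x^{1+1/d}$ at one value of $x$, determined by $w$.
\item For certain limits of such weights, the upper bound holds along an infinite, very sparse sequence of $x$.
\end{itemize}
For $n\ge3$ this leaves open the growth of $\NP_w$ at a prescribed weight, such as the trivial one. It also leaves open how the growth depends on the weight, since the two bounds involve different functions of the $T_i$. We answer both questions. Put
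\[
v_{ij}(w)=\min(1,v(T_i-T_j)),\qquad \Delta(w)=\prod_{1\le i<j\le n}v_{ij}(w).
\]

\begin{thm}\label{main}
There are constants $A_1,A_2>0$, depending only on $n$ and $p$, such that the following hold for every $w\in\W(\Cp)$.
\begin{enumerate}
\item For all $x\ge0$ and all $0<b\le1$,
\[
\NP_w(x)\ge A_1h^{-1/d}\prod_{i<j}\min(b,v_{ij}(w))^{1/d}\;x^{1+1/d}-bx .
\]
\item For all sufficiently large $x$,
\[
\NP_w(x)\le A_2h^{-1/d}\Delta(w)^{1/d}\,x^{1+1/d}.
\]
\end{enumerate}
\end{thm}

With $b=1$ the two parts match. So at every weight $\NP_w(x)$ has exact order $(\Delta(w)/h)^{1/d}x^{1+1/d}$, with constants independent of the weight and the level. Ye's lower bound is the case $b=\min_iv(T_i)$ of Part 1. At the boundary weights satisfying her conductor condition, $\Delta(w)^{1/d}$ is the factor in her upper bound, which is therefore the correct one.

\begin{rem}
The point from which Part 2 holds depends on $w$ and on the level, and we do not bound it. We do not prove that $\NP_w(x)/x^{1+1/d}$ converges. Ye also allows forms of $G$ coming from central simple algebras. Part 1 holds for these with the same proof, and Part 2 holds for any of them for which the Galois-theoretic input, Theorem~\ref{galois}, is available.
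\end{rem}

\subsection{Proof outline}

Part 1 is a Hodge bound of the usual kind. We compute it at a level subgroup adapted to $w$, modelled on those of Roche \cite{roche}.

For Part 2 we begin, as Ye does, by counting classical forms with Roche's types. This produces enough eigenvalues of slope at most $\Lambda$ at the \emph{generic} point of a small polydisc $B$ around $w$. The difficulty is that their slopes might increase without control as the generic point specializes to $w$. We rule this out in three steps.
\begin{enumerate}
\item The Galois representations above $B$, of all slopes, form a bounded family. They therefore give a bounded family of differential equations on one fixed annulus.
\item At a point of slope $\lambda$, the triangulation gives a solution whose Laurent series is concentrated in degrees proportional to $\lambda$. A spectral projector detects such a solution, and traces of its matrix entries are Hecke operators. We obtain Hecke operators that are exponentially small at slopes $\le\Lambda$, but at most polynomially small at slopes in an interval $[\mu,2\mu]$ with $\mu$ comparable to $\Lambda$.
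\item The maximum principle on a Berkovich disc then shows that only $O(\Lambda^{d-1}\log\Lambda)$ eigenvalues are lost on specializing.
\end{enumerate}
The boundedness in Step 1 is an observation of Pan \cite{pan}. Step 2 borrows from the Dwork--Robba decomposition and the Christol--Mebkhout theory of exponents (see \cite{kedlaya}). Families of $(\varphi,\Gamma)$-modules were used to keep slopes finite by Diao and Liu \cite{dl}, in their proof that the eigencurve is proper.

\section{Organization}

Section~\ref{setup} fixes notation and recalls what we need about the eigenvariety. Section~\ref{localg} counts classical forms and deduces the generic bound. Section~\ref{separate} carries out Steps 1 and 2. Section~\ref{bounds} proves Theorem~\ref{main}, and Section~\ref{fibers} draws consequences for the fibers of the weight map.

Constants called $c_i$ or $C_i$ with a numerical subscript depend only on $n$ and $p$.

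\section{Eigenvarieties for definite unitary groups}\label{setup}

\subsection{$p$-adic automorphic forms}\label{forms}

Let $\X=G(\Q)\backslash G(\mathbb{A}_f)/\mathscr{U}^p$. The group $GL_n(\Q_p)$ acts on it on the right, and by neatness $\X$ consists of $h$ free $\Iw_p$-orbits. Let $T$ be the diagonal torus and $N$ the upper unipotent group, and put $N_0=N(\Z_p)$.

An overconvergent form of weight $w$ is a locally analytic function $F:\X\to\Cp$ such that $F(x\tau m)=w(\tau)F(x)$ for $\tau\in T(\Z_p)$ and $m\in N_0$. The vector-valued forms $f$ of \cite{ye} correspond to these by $F(x)=f(x)(1)$. With $u=\diag(p^{n-1},\dots,p,1)$,
\[
U_pF(x)=\sum_{m\in N_0/uN_0u^{-1}}F(xmu).
\]
The same formula for $\diag(p,\dots,p,1,\dots,1)$, with $i$ entries $p$, defines $U_{p,i}$. These operators commute and do not increase the supremum norm. Moreover $U_{p,n}$ is a bijective isometry, and $U_p=\prod_{i<n}U_{p,i}$.

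We may replace $N_0$ by any open subgroup $N'$ that is normalized by $T(\Z_p)$ and satisfies $uN'u^{-1}\subset N'$, without changing the finite-slope part. Indeed, the trace from $N'$ to $N_0$ commutes with $U_p$. If $u^aN_0u^{-a}\subset N'$, then $F\mapsto\sum_{m\in N'/u^aN_0u^{-a}}F(\,\cdot\,mu^a)$ is a map in the other direction, and both composites equal $U_p^a$.

On each component of $\W$ we have $\det(1-XU_p)=\sum_\ell P_\ell X^\ell$ with $P_\ell\in\Z_p[[T_1,\dots,T_n]]$; see \cite{chenevier,ye}.

\subsection{Weight space}\label{weights}

For a character $\eta$ of $\Z_p^\times$, put $T(\eta)=\eta(\exp q)-1$ and $\kappa(\eta)=q^{-1}\log(1+T(\eta))$. Write $\kappa_i(w)=\kappa(w_i)$. It is convenient to give every weight an extra trivial component $w_0=1$.

For $0<r\le\infty$, let $H_r$ be the group of $\eta$ that are trivial on the torsion of $\Z_p^\times$ and have $v(T(\eta))\ge r$. By Weierstrass preparation, for rational $r$ the map $\kappa$ sends $H_r$ onto the closed disc of radius
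\[
K(r)=|q|^{-1}\max_{m\ge1}p^{-mr}/|m| .
\]
The function $K$ is a strictly decreasing bijection $(0,\infty]\to[0,\infty)$. For $r\le1$, the torsion subgroup of $H_r$ has order between $1/(pr)$ and $2/r$.

A \emph{shape} is a symmetric array $\ur=(r_{ij})_{0\le i\ne j\le n}$ with entries in $(0,\infty]$ and $r_{ik}\ge\min(r_{ij},r_{jk})$. Put
\[
H(\ur)=\{\eta\in\W(\Cp):\eta_i/\eta_j\in H_{r_{ij}}\text{ for all }0\le i\ne j\le n\},\qquad B(w,\ur)=wH(\ur).
\]
As in any finite ultrametric space, the indices can be ordered so that each $r_{ij}$ is the minimum of the entries attached to the consecutive pairs between $i$ and $j$. The $n$ consecutive quotients then identify $H(\ur)$ with a product of groups $H_r$.

If all $r_{ij}$ are finite, $B=B(w,\ur)$ is thus a closed polydisc centered at $w$. Let $v_B(P)=\inf_{y\in B}v(P(y))$ be its Gauss valuation, and define $\NP_B$ and $\NN_B$ from the points $(\ell,v_B(P_\ell))$. Clearly $\NP_B\le\NP_y$ for $y\in B$. The $P_\ell$ have integral coefficients in the coordinates of $B$, so
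\begin{equation}\label{scaling}
\NP_{B(w,C\ur)}\le C\,\NP_{B(w,\ur)}\qquad\text{for all }C\ge1 .
\end{equation}

\subsection{The eigenvariety and its Galois representations}

Let $\HH$ be the $\Z_p$-algebra generated by the spherical Hecke operators at the split primes away from $p$ and the level. Let $\mathbb{T}$ be its completion with respect to the annihilators of the finite modules $\mathrm{Fun}(\X/K_p,\Z/p^k)$, for $K_p$ compact open and $k\ge1$.

Let $\DD$ be the reduced eigenvariety \cite{chenevier,bc}. Its $\Cp$-points $z$ above a weight $y$ are the systems of eigenvalues of $\HH$ and the $U_{p,i}$ on finite-slope forms of weight $y$. Write $\lambda(z)=v(U_p(z))$.

\begin{lem}[compare \cite{pan}]\label{equi}
Let $B\subset\W$ be a closed polydisc. The points $z$ above $B$ extend to an equicontinuous family of homomorphisms $\mathbb{T}\to\OO_{\Cp}$.
\end{lem}

\begin{proof}
Let $\Gamma(p^c)$ denote the principal congruence subgroup. Since $U_p$ improves analyticity, there is a $c$, depending only on $B$, such that every finite-slope eigenform $F$ of weight in $B$ is analytic on all cosets $x\Gamma(p^c)$. Write $F(x(1+p^cZ))=\sum_\beta F_\beta(x)Z^\beta$, and scale $F$ so that $\max_{x,\beta}|F_\beta(x)|=1$.

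Each $F_\beta$ has the same $\HH$-eigenvalues as $F$. Left multiplication by $\Gamma(p^{c+k})$ fixes $Z$ modulo $p^k$, so $F_\beta$ is $\Gamma(p^{c+k})$-invariant modulo $p^k$. Hence the annihilator of $\mathrm{Fun}(\X/\Gamma(p^{c+k}),\Z/p^k)$ has eigenvalues divisible by $p^k$ on $F$.
\end{proof}

Let $\pi$ be the variable of the Robba ring and $t=\log(1+\pi)$. The Lie algebra of $\Gamma$ acts on a $(\varphi,\Gamma)$-module by an operator $\nabla$ lying over the derivation $t(1+\pi)\frac{d}{d\pi}$. We use the following known result.

\begin{thm}\label{galois}
There are a continuous pseudocharacter $\mathbf{t}:G_{\Q_p}\to\mathbb{T}$ and a set of $\overline{\Q}_p$-points of $\DD$, which we call \emph{good}, that is $p$-adically dense in $\DD(\Cp)$, with the following property. For each good $z$, of weight $y$, there is a continuous $\rho_z:G_{\Q_p}\to GL_n(\overline{\Q}_p)$ of trace $z\circ\mathbf{t}$ whose $(\varphi,\Gamma)$-module $D_z$ has a triangulation. The graded pieces have bases $e_1,\dots,e_n$ with
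\[
\varphi e_i=a_ie_i,\qquad\nabla e_i=k_ie_i,\qquad a_1\cdots a_i=U_{p,i}(z),\qquad k_i=\kappa_i(y)-i+1 .
\]
\end{thm}

Here $\mathbf{t}$ is the restriction to a place above $p$ of the pseudocharacter interpolating the Galois representations of classical forms, suitably normalized. Those representations exist by base change and \cite{ch}; see \cite{shin} and \cite[\S2]{guerberoff}. The resulting family on $\DD$ is refined \cite[\S7.5]{bc}, and locally it comes from a vector bundle on a generically finite cover \cite[Lemma 7.8.11]{bc}. The triangulation exists on a Zariski open dense set by \cite{liu} or \cite[Corollary 6.3.10]{kpx}; see also \cite{hellmann}. The $\overline{\Q}_p$-points of such a set are $p$-adically dense.

Since $0\le v(U_{p,i}(z))\le\lambda(z)$, we have $|v(a_i)|\le\lambda(z)$ for all $i$.

\section{Locally algebraic weights}\label{localg}

\subsection{Counting classical forms}

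The next proposition is Ye's count, with the conductor hypothesis removed.

\begin{prop}\label{classical}
Let $y=\chi\cdot k$, where $\chi$ has finite order and $k$ is algebraic with $k_1\ge\dots\ge k_n\ge0$. Let $V_k$ be the representation of highest weight $k$. Then
\[
\NN_y\bigl(C_1(k_1+1)\bigr)\ge p^{-d}\,h\dim V_k/\Delta(y).
\]
\end{prop}

\begin{proof}
The $V_k$-locally algebraic functions on $\X$ form a representation $V_k\otimes\Pi$. Here $\Pi$ is smooth and admissible, and $\Pi|_{\Iw_p}\cong C^\infty(\Iw_p)^{h\dim V_k}$.

Let $c_{ij}\ge1$ be minimal such that $\chi_i/\chi_j$ is trivial on $1+p^{c_{ij}}\Z_p$. Roche defines a subgroup $J_\chi\subset\Iw_p$ of index $\prod_{i<j}p^{c_{ij}-1}$, and extends $\chi$ to it, so that $\Pi^{J_\chi=\chi}$ maps isomorphically onto the $\chi$-eigenspace of the Jacquet module $\Pi_N$. See \cite[\S7]{roche} and \cite[Theorem 7.9]{bk}; for $GL_n$ there is no restriction on $p$ \cite[Remark 4.14]{roche}. Since $v_{ij}(y)\ge p^{-c_{ij}}$, this eigenspace has dimension at least $p^{-d}h\dim V_k/\Delta(y)$. Casselman's canonical lifting \cite[\S4.1]{casselman}, tensored with a highest weight vector, embeds it in the finite-slope forms of weight $y$.

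It remains to bound the slopes. Call $\psi=(\psi_1,\dots,\psi_n)$ an exponent if it occurs in the normalized Jacquet module of $\Pi$. An exponent gives a bounded $N_0$-invariant function on $\X$ on which $U_{p,i}$ acts by $\prod_{j\le i}p^{k_j+(n+1)/2-j}\psi_j(p)$. Since $U_{p,1}$ and $U_{p,n-1}U_{p,n}^{-1}$ have norm at most $1$, every exponent satisfies
\begin{equation}\label{integral}
v(\psi_1(p))\ge-k_1-n,\qquad v(\psi_n(p))\le n .
\end{equation}
If $v(\psi_i(p))>v(\psi_{i+1}(p))+1$, the principal series of $GL_2$ attached to $(\psi_i,\psi_{i+1})$ is irreducible. By transitivity of Jacquet functors, exchanging $\psi_i$ and $\psi_{i+1}$ then gives another exponent. After finitely many exchanges we reach an exponent with $v(\psi_i(p))\le v(\psi_{i+1}(p))+1$ for all $i$. Applying \eqref{integral} to it gives $|v(\psi_i(p))|\le k_1+2n$ for all $i$. This bound does not depend on the order of the $\psi_i$, and the proposition follows.
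\end{proof}

\subsection{Locally algebraic weights near a given weight}\label{nearby}

Fix $w\in\W(\Cp)$. Define a shape $\ur$, with entries in $\Q\cup\{\infty\}$, by
\[
K(r_{ij})=\dist(\kappa_i(w)-\kappa_j(w),\Z_p).
\]
For an integer $s\ge1$ put $B_s=B(w,2\min(\ur,s))$. From now on $\Lambda$ is a large integer and
\[
s=\lceil2\log_p\Lambda\rceil .
\]

\begin{lem}\label{wprime}
Let $C_2=3pd$. There is $w'\in B(w,\ur/C_2)$ such that $\kappa_i(w')\in\Z_p$ for all $i$ and $\Delta(w')\le C_2^d\Delta(w)$.
\end{lem}

\begin{proof}
Adjusting the $n$ consecutive quotients separately, we find $w''\in B(w,\ur)$ with all $\kappa_i(w'')\in\Z_p$. We take $w'=w''\eta$, where $\eta$ lies in the finite group $H(\ur/C_2)_{\rm tors}$.

Consider a pair $1\le i<j\le n$ with $r_{ij}\le1$. The map $\eta\mapsto\eta_i/\eta_j$ is onto $(H_{r_{ij}/C_2})_{\rm tors}$. The condition $v(T(w'_i/w'_j))\ge r_{ij}$ confines $\eta_i/\eta_j$ to one coset of $(H_{r_{ij}})_{\rm tors}$, so it holds for a proportion at most $2p/C_2<1/d$ of all $\eta$. We can therefore choose $\eta$ so that $v_{ij}(w')\le\min(1,r_{ij})$ for every pair.

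If $v(T(w_i/w_j))<r_{ij}/C_2$, then $v_{ij}(w')=v_{ij}(w)$. Otherwise $v_{ij}(w)\ge\min(1,r_{ij}/C_2)\ge v_{ij}(w')/C_2$.
\end{proof}

\begin{prop}\label{generic}
For large $\Lambda$ we have $\NN_{B_s}(\Lambda)\ge c_1h\Lambda^d/\Delta(w)$.
\end{prop}

\begin{proof}
Let $L=\lfloor\Lambda/(8nC_1C_2)\rfloor$ and $p^a\le L<p^{a+1}$. Choose integers $k_i\equiv\kappa_i(w')\pmod{p^a}$ with $0\le k_i-2(n-i)L\le L$, and put
\[
y_i(x)=w'_i(x)\exp\bigl((k_i-\kappa_i(w'))\log x\bigr).
\]
Then $y$ is locally algebraic with algebraic part $k$, and $\Delta(y)=\Delta(w')$. For large $\Lambda$ we have $a\ge s/C_2$, so $y\in B(w,\min(\ur,s)/C_2)$.

Weyl's formula gives $\dim V_k\ge L^d$. By Proposition~\ref{classical}, the number $x=\NN_y(2nC_1L)$ is at least $(pC_2)^{-d}hL^d/\Delta(w)$. By \eqref{scaling},
\[
\NP_{B_s}(x)\le2C_2\NP_y(x)\le4nC_1C_2Lx\le\Lambda x/2 .
\]
All slopes are nonnegative, so at least $x/2$ slopes of $\NP_{B_s}$ are at most $\Lambda$.
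\end{proof}

\section{Separating slopes by Hecke operators away from $p$}\label{separate}

Keep the notation of Section~\ref{nearby}. Implied constants may now depend on $w$, $G$ and $\mathscr{U}$, but not on $\Lambda$ or on the point $z$. This section proves the following.

\begin{thm}\label{barrier}
There is a rational $\delta>0$ with the following property. For every large $\Lambda$ there are an integer $\mu\in[\Lambda,C_3\Lambda]$ and finitely many $g_a\in\HH\otimes\OO(B_s)$ such that, for all $z\in\DD(\Cp)$ above $B_s$, the function $\Theta(z)=\min_av(g_a(z))$ satisfies
\begin{enumerate}
\item $\Theta(z)\ge0$;
\item $\Theta(z)\ge\delta\Lambda/2$ if $\lambda(z)\le\Lambda$;
\item $\Theta(z)=O(\log\Lambda)$ if $\mu\le\lambda(z)\le2\mu$.
\end{enumerate}
\end{thm}

Although $\delta$ depends on $w$, the constant $C_3$ does not. Fix an integer $s_0$ larger than every finite $r_{ij}$, and let $Z$ be the set of good points above $B_{s_0}$.

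\subsection{A bounded family of differential equations}

\begin{lem}\label{nagata}
For each $\nu$ there is an identity for $\nu\times\nu$ matrices over $\Cp$ that expresses $x_1x_2\cdots x_{2^\nu}$ as a $\Q$-linear combination of terms $\tr(m_1)\cdots\tr(m_l)\,m_0$ with $l\ge1$. The $m_i$ are words that together use each variable once, and $m_1,\dots,m_l$ are nonempty.
\end{lem}

\begin{proof}
This is standard \cite{procesi}. By the Nagata--Higman theorem, $x_1\cdots x_{2^\nu}$ lies in the two-sided ideal of the free $\Q$-algebra generated by the $\nu$th powers of elements without constant term. Rewrite each such power using Cayley--Hamilton and Newton's identities, and take the multilinear part.
\end{proof}

\begin{lem}\label{lattice}
For each $c$ there is a finite Galois extension $L/\Q_p$ such that, for every $z\in Z$, the representation $\rho_z$ has a stable lattice on which $G_L$ acts trivially modulo $p^c$.
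\end{lem}

\begin{proof}
Let $k$ be large. By Lemma~\ref{equi} and the continuity of $\mathbf{t}$, there is an $L$ with $\tr\rho_z(gg')\equiv\tr\rho_z(g)\pmod{p^k}$ for all $z\in Z$, $g\in G_{\Q_p}$ and $g'\in G_L$.

Let $R$ be the span of the image of $\rho_z$ over the integers of its coefficient field. Let $\mathfrak{a}\subset R$ be the two-sided ideal generated by the $\rho_z(g')-1$. All traces on $\mathfrak{a}$ are divisible by $p^k$. By Lemma~\ref{nagata}, $(p^{-c}\mathfrak{a})^{2^n}\subset R$ once $k$ is large in terms of $n$, $p$ and $c$. If $\mathcal{L}$ is any stable lattice, then $\sum_{0\le i<2^n}(p^{-c}\mathfrak{a})^i\mathcal{L}$ is stable under both $R$ and $p^{-c}\mathfrak{a}$.
\end{proof}

Fix such lattices with $p^c\in12p\Z_p$, and choose bases for them. Consider the Banach algebra of bounded functions $Z\to M_n(\Cp)$. Let $\cA$ be the closure in it of the $\OO(B_{s_0})$-span of the functions $z\mapsto\rho_z(g)$. The bases were chosen arbitrarily, so elements of $\cA$ need not vary analytically with $z$. Their traces, however, are uniform limits of elements of $\HH\otimes\OO(B_{s_0})$, by Lemma~\ref{equi}.

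For a Laurent series put $|\sum f_j\pi^j|_\alpha=\max_j|f_j|p^{-j\alpha}$. For a vector take the maximum over its coordinates.

\begin{prop}\label{family}
There are $e\ge1$ and $0<\alpha_*<1/(p-1)$ with the following property. Let $\mathcal{R}$ be the ring of analytic functions on $0<v(\pi)\le\alpha_*$ over $\Cp$. For each $z\in Z$, the module $D_z$ descends to the image of an idempotent $\mathbf{p}(z)$ of a $(\varphi,\nabla)$-module $\mathcal{R}^{ne}$, on which $\nabla=t(1+\pi)\frac{d}{d\pi}+\mathbf{a}(z)$. Moreover:
\begin{enumerate}
\item on each closed subannulus, $\mathbf{a}$ and $\mathbf{p}$ are convergent Laurent series with coefficients in $M_e(\cA)$;
\item the matrix of $\varphi$ is invertible over $\mathcal{R}$, and on each circle it and its inverse are bounded independently of $z$.
\end{enumerate}
\end{prop}

\begin{proof}
The groups $G_{\Q_p}$ and $G_L$ are topologically finitely generated. So the representations $G_{\Q_p}\to GL_n(\overline{\Z}_p)$ that are trivial on $G_L$ modulo $p^c$ are the points of a reduced $\Q_p$-affinoid $\mathrm{Sp}\,S$, which carries a continuous universal representation $\rho$.

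Berger and Colmez \cite[Proposition 4.2.8 and Theorem 4.2.9]{bergercolmez} attach to $\rho$ a free module $D_L$ of rank $n$ over $S\widehat\otimes\mathbf{B}_L^{\dagger,r}$, for some $r$, with an action of $\Gal(L(\mu_{p^\infty})/\Q_p)$. Its invariants under the finite group $\Gal(L(\mu_{p^\infty})/\Q_p(\mu_{p^\infty}))$ specialize to the usual $(\varphi,\Gamma)$-modules. After enlarging $L$ and $r$ if necessary, the matrix of $\varphi$ is invertible \cite[\S1.1]{liu}.

We need one feature of the construction. Let $\cA_0\subset M_n(S)$ be the closed $\Q_p$-algebra generated by the image of $\rho$. The basis of $D_L$ is obtained from the cocycle $U_g=\rho(g)$ by a convergent product of changes of basis of two kinds \cite[\S3.2]{bergercolmez}. The first kind is $\sum_g g(\beta)U_g$, where $\beta$ is a scalar in the period ring. The second kind is $1+(1-\gamma)^{-1}(1-R)(U_\gamma)$, where $R$ is a normalized trace. The operators $g$, $R$ and $(1-\gamma)^{-1}$ act only on the period ring, as does $\varphi$. By induction, every matrix that occurs has coefficients in $\cA_0$. Hence the Galois action on $D_L$ is given by matrices in $\cA_0\widehat\otimes\mathbf{B}_L^{\dagger,r}$.

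For large $r$, the ring $\mathbf{B}_L^{\dagger,r}$ is free over $\mathbf{B}_{\Q_p}^{\dagger,r}$, of some rank $e$. Restrict scalars, and let $\mathbf{p}$ be the average over the finite group above. On a closed annulus, $\nabla$ is a constant multiple of the convergent series $\log\gamma$, for $\gamma\in\Gal(L(\mu_{p^\infty})/L)$ close to $1$. So $\mathbf{p}$ and $\mathbf{a}$ have coefficients in $M_e(\cA_0)$. Specializing at the $\rho_z$ maps $\cA_0$ continuously to $\cA$, and both assertions follow.
\end{proof}

Let $x\ne0$ satisfy $\varphi x=ax$ in a fixed tensor power of $D_z$. Its coordinate vector is recovered from $ax$ by applying the inverse Frobenius matrix and then the left inverse of $\varphi$. This enlarges the annulus of convergence, so $x$ is defined over $\mathcal{R}$. Since $|\varphi f|_{\alpha/p}=|f|_\alpha$ for scalars $f$, we get for each fixed $\alpha\le\alpha_*$
\begin{equation}\label{growth}
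\log_p|x|_{\alpha/p}-\log_p|x|_\alpha=v(a)+O(1).
\end{equation}
In particular the vectors $e_1\wedge\dots\wedge e_i$ are defined over $\mathcal{R}$. They have no zeros, because Frobenius would propagate a zero to the boundary. So the triangulation is defined over $\mathcal{R}$.

Fix an irrational $\alpha_0$ with $0<p\alpha_0\le\alpha_*$. For a small rational $\delta\in(0,1/2]$, put $\alpha_\pm=(1\pm\delta)\alpha_0$, and let $A$ be the annulus $\alpha_-\le v(\pi)\le\alpha_+$. We take $\delta$ so small that on $A$
\begin{equation}\label{tshape}
t=c\,\pi^{m_0}(1+\omega),\qquad c\in\Q_p^\times,\quad m_0\ge1,\quad|\omega|<1 .
\end{equation}

For irrational $\alpha$, the Laurent series converging at $v(\pi)=\alpha$ form a complete field $F_\alpha$. A nonzero element of $F_\alpha$ has a unique largest term, whose degree we call its \emph{dominant degree}. A flag of subspaces of $F_\alpha^m$ has an adapted orthogonal basis. Hence a bounded $\Cp$-linear operator preserving the flag is the sum of its graded part and a strictly triangular part, and neither has larger norm than the operator.

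Call a family of operators on $\OO(A)^{ne}$, indexed by $z\in Z$, \emph{admissible} if it comes from a continuous right $\cA$-linear endomorphism of $(\cA\widehat\otimes\OO(A))^e$. Its matrix entries with respect to the powers of $\pi$ then lie in $M_e(\cA)$. The admissible families form an algebra that is closed under uniform limits and contains $\mathbf{p}$, $\nabla$, $\OO(A)$ and the functions $k_i$.

\subsection{Splitting off the non-integral differences of weights}

For $k\in\Cp$ and irrational $\alpha\in[\alpha_-,\alpha_+]$, put
\[
Y_k(x)=\bigl(t(\pi+x)/t(\pi)\bigr)^k=\sum_mY_{k,m}x^m\in F_\alpha[[x]].
\]
This is the Taylor series of a vector on which $\nabla$ acts by $k$, and $Y_{k+k'}=Y_kY_{k'}$. Let $\sigma(k)$ be the minimum of $|\pi|_\alpha$ and the radius of convergence of $Y_k$.

\begin{lem}\label{radius}
The number $\sigma(k)$ is a strictly decreasing function of $\dist(k,\Z_p)$, and $|Y_{k,m}|_\alpha\le\sigma(k)^{-m}$.
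\end{lem}

\begin{proof}
The binomial series $(1+\beta)^k$ has radius of convergence $R(k)$, where
\[
\log_pR(k)=\lim_{m\to\infty}\frac1m\,v\binom km=\int_{\Z_p}v(k-j)\,dj-\frac1{p-1}.
\]
This is a rational number. It is zero for $k\in\Z_p$, and it is a strictly decreasing function of $\dist(k,\Z_p)$.

We have $Y_k=(1+\beta)^k$ with $\beta=t^{-1}\log(1+x')$ and $x'=x/(1+\pi)$. Let $\beta_\sigma$ be the supremum of $|\beta|$ on $|x|<\sigma$. It increases strictly and continuously from $0$ to $1$ as $\sigma$ goes from $0$ to $|\pi|_\alpha$. For the first assertion it suffices to show that $Y_k$ converges on $|x|<\sigma$ exactly when $\beta_\sigma\le R(k)$. The condition is clearly sufficient.

Suppose that $Y_k$ converges there although $\beta_\sigma>R(k)$. The disc $|\beta|<\beta_\sigma$ is the quotient of the disc $|x|<\sigma$ by a finite group of $p$-power roots of unity, acting by multiplication on $1+x'$. Since $dY_k/Y_k=k\,d\beta/(1+\beta)$, this group acts on $Y_k$ by a character. So for some integer $a$, the function
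\[
Y_k\,(1+x')^{-a}=(1+\beta)^k\exp(-at\beta)
\]
converges for $|\beta|<\beta_\sigma$. This forces $a\ne0$, and it forces $\exp(at\beta)$ to have radius exactly $R(k)$. That radius is $p^{-1/(p-1)}/|at|_\alpha$, whose logarithm to base $p$ is irrational by \eqref{tshape}. This is a contradiction.

Finally, $Y_k$ and $Y_{-k}$ both converge on $|x|<\sigma(k)$. So $Y_k$ is a unit there with constant term $1$, which gives the bound on its coefficients.
\end{proof}

For $1\le i,j\le n$, write $i\sim j$ if $\kappa_i(w)-\kappa_j(w)\in\Z_p$. Put $k_{ij}=k_i-k_j$, regarded as a function of the weight. For $z\in Z$,
\begin{equation}\label{variation}
|k_{ij}(z)-k_{ij}(w)|\le K(2\min(r_{ij},s_0)).
\end{equation}
Hence $\dist(k_{ij}(z),\Z_p)$ is at most $K(2s_0)$ if $i\sim j$, and it equals $K(r_{ij})>K(2s_0)$ otherwise.

A differential module over $F_\alpha$ is the direct sum of submodules, one for each radius, all of whose constituents have that generic radius of convergence \cite[Theorem 10.6.2]{kedlaya}. Apply this to $D_z\otimes F_\alpha$ with each of the connections
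\[
\partial_a=\frac{\nabla-k_a}{t(1+\pi)}\qquad(1\le a\le n).
\]
By Lemma~\ref{radius}, we obtain a horizontal decomposition indexed by the classes $C$ of $\sim$. The summand attached to $C$ has as constituents the graded pieces with $i\in C$. Let $\Pi_C$ be the projector onto it, extended by zero on $\ker\mathbf{p}$. It is $F_\alpha$-linear, commutes with $\nabla$, and preserves the triangulation.

\begin{prop}\label{classes}
If $\delta$ is small enough, each $\Pi_C$ comes from an admissible family on $A$.
\end{prop}

\begin{proof}
For a union $S$ of classes put $\Pi_S=\sum_{C\subset S}\Pi_C$, so that $\Pi_{\{1,\dots,n\}}=\mathbf{p}$. Suppose that $\Pi_S$ is admissible and that $S$ is not a single class. By induction, it suffices to find a nonempty union of classes $S'\subsetneq S$ with $\Pi_{S'}$ admissible.

Fix $a\in S$, and let $r=\min_{i\in S,\,i\ne a}r_{ia}<\infty$. We first work at $\alpha_0$. By Lemma~\ref{radius} we can choose $\sigma'<|\pi|$ with two properties:
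\begin{itemize}
\item $\sigma(k_{ia}(w))<\sigma'$ for some $i\in S$;
\item $\sigma(k)>\sigma'$ whenever $\dist(k,\Z_p)\le K(2r)$.
\end{itemize}
Let $m$ be least with $\max_{i\in S}|Y_{k_{ia}(w),m}|>\sigma'^{-m}$. Choose a monomial $c'\pi^l$ whose norm is this maximum, and put $\Psi=(c'\pi^l)^{-1}\partial_a^m/m!$.

On the $i$th graded piece, for $i\in S$, the Leibniz rule gives
\[
\frac{\partial_a^m}{m!}(fe_i)=\sum_{m_1+m_2+m_3=m}Y_{k_{ia}(w),m_1}\,Y_{k_{ia}(z)-k_{ia}(w),m_2}\,\frac{f^{(m_3)}}{m_3!}\,e_i .
\]
By \eqref{variation} and the minimality of $m$, each term with $m_1<m$ is an operator of norm at most $\sigma'^{-m}<|c'\pi^l|$. So $\Psi$ acts on this piece as a constant $\zeta_i$ plus an operator of norm at most $\epsilon$, for some $\epsilon<1$ independent of $z$. The residue field of $F_{\alpha_0}$ is $\overline{\mathbb{F}}_p$, so we may take each $\zeta_i$ to be zero or a root of unity. We have $\zeta_a=0$, and some $\zeta_i$ is nonzero. Expanding $Y_{k_{ia}(w)}=Y_{k_{ja}(w)}Y_{k_{ij}(w)}$ in the same way shows that $\zeta_i=\zeta_j$ when $i\sim j$.

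These estimates are finitely many strict inequalities between Gauss norms of elements of $\OO(B_{s_0})\widehat\otimes\OO(A)$. After shrinking $\delta$ and enlarging $\epsilon<1$, they hold at every irrational $\alpha\in[\alpha_-,\alpha_+]$.

Replace $\Psi$ by a power so that every $\zeta_i$ is $0$ or $1$. On the image of $\Pi_S$, the strictly triangular part of $\Psi$ is bounded independently of $z$. Rescaling the graded pieces by fixed powers of $p$ gives a uniformly equivalent norm for which $\|\Psi\|\le1$ and $\|\Psi^2-\Psi\|\le\epsilon$. Therefore $\Psi^{p^b}\Pi_S$ converges uniformly, as $b\to\infty$, to an admissible idempotent that acts on the $i$th graded piece by $\zeta_i$. It preserves the summand of each class, and is nilpotent or unipotent there, hence $0$ or $1$. So it equals $\Pi_{S'}$ for $S'=\{i\in S:\zeta_i=1\}$.
\end{proof}

We now fix $\delta$. It does not depend on $\Lambda$.

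\subsection{A spectral projector}

From here on $z$ lies above $B_s$. Let $\mathbf{D}_z=D_z^{\otimes d}$, which has rank $\nu=n^d$. Let $\cA_d$ be the closed span of the tensor products of $d$ elements of $\cA$, viewed as $M_\nu(\Cp)$-valued functions of such $z$. Its traces are again uniform limits of Hecke operators, and we define admissibility on $\mathbf{D}_z$ using $\cA_d$.

The lexicographic order gives a full flag $\Fil_0\subset\dots\subset\Fil_\nu=\mathbf{D}_z$. Its graded pieces have bases $e_\bi=e_{i_1}\otimes\dots\otimes e_{i_d}$. The vector
\[
\xi=\bigotimes_{i=1}^{n-1}(e_1\wedge\dots\wedge e_i)\in\mathbf{D}_z
\]
satisfies $\varphi\xi=U_p(z)\xi$ and $\nabla\xi=k_*\xi$, where $k_*=\sum_i(n-i)k_i$. So $\xi$ is killed by
\[
\theta=\frac{\pi}{t(1+\pi)}(\nabla-k_*),
\]
which is a connection over $\pi\frac{d}{d\pi}$.

Call $\bi$ \emph{balanced} if each class $C$ contains exactly $\sum_{i\in C}(n-i)$ of its entries. Let $\Pi_{\rm bal}$ be the sum of the $\Pi_{C_1}\otimes\dots\otimes\Pi_{C_d}$ over the sequences of classes of balanced indices. It is admissible, and it fixes $\xi$ because the $\Pi_C$ preserve the triangulation.

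For balanced $\bi$, the function $k_\bi=k_{i_1}+\dots+k_{i_d}-k_*$ is a sum of terms $k_{ij}$ with $i\sim j$. Hence $k_\bi(w)\in\Z_p$ and $v(k_\bi(z)-k_\bi(w))\ge s$. Put
\[
\mathcal{J}=\{j\in\Z:\ j+m_0k_\bi(w)\in p^s\Z_p\text{ for some balanced }\bi\}.
\]
This is a union of at most $\nu$ residue classes modulo $p^s$, and it does not depend on $z$.

\begin{prop}\label{Q}
There are a positive integer $M=O(\log\Lambda)$ and an admissible idempotent $Q$, with image in $\mathbf{D}_z$, such that for $\alpha\in\{\alpha_-,\alpha_0,\alpha_+\}$:
\begin{enumerate}
\item $Q\xi=\xi$ and $\|Q\|_\alpha\le p^M$;
\item $Q$ preserves $\Fil_\bullet\otimes F_\alpha$, and if $fe_\bi\ne0$ is in the image of $Q$ on a graded piece, then the dominant degree of $f$ lies in $\mathcal{J}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bi$ be balanced. For large $s$, the series $(1+\omega)^{-k_\bi}$ converges on $A$ and is within distance less than $1$ of $1$. By \eqref{tshape}, the vectors $\pi^j(1+\omega)^{-k_\bi}e_\bi$, for $j\in\Z$, form an orthogonal eigenbasis for $\theta$ on the graded piece. Their eigenvalues $j+m_0k_\bi$ lie in $\Omega=\Z_p+p^s\OO_{\Cp}$.

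On the image of $\Pi_{\rm bal}$, write $\theta=\theta_0+\theta_1$, with $\theta_0$ diagonal and $\theta_1$ strictly triangular of norm $O(1)$. For a polynomial $F$,
\[
F(\theta)=\sum_{l<\nu}\ \sum_{E_0,\dots,E_l}F[x_0,\dots,x_l]\;E_0\theta_1E_1\cdots\theta_1E_l .
\]
Here the $E_b$ run over the coordinate projectors of the eigenbasis, $x_b$ is the eigenvalue belonging to $E_b$, and $F[\,\cdot\,]$ denotes a divided difference. For $x_0\in\Omega$, the map $F\mapsto(F(x)-F(x_0))/(x-x_0)$ multiplies the supremum norm on $\Omega$ by at most $p^s$. Hence
\begin{equation}\label{calculus}
\|F(\theta)\Pi_{\rm bal}\|_\alpha\le p^{\nu s+O(1)}\sup_\Omega|F| .
\end{equation}

Take $F(x)=\prod_{j=1}^{p^s-1}(1-x/j)$. If $v(x)\ge s$, then $F(x)\equiv1\pmod p$. If $v(x-j)\ge s$ with $0<j<p^s$, then $v(F(x))=v(x-j)-v(j)\ge1$. So $F^{p^b}$ converges uniformly on $\Omega$ to the indicator function of $p^s\OO_{\Cp}$. By \eqref{calculus}, the limit $Q=\lim_bF(\theta)^{p^b}\Pi_{\rm bal}$ exists uniformly in $z$ and is an idempotent of the required norm. It fixes $\xi$ because $F(0)=1$. It kills the unbalanced graded pieces, and on a balanced one it keeps exactly the eigenvectors with $v(j+m_0k_\bi)\ge s$.
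\end{proof}

\subsection{Reading the slope from the projector}

Consider the $\nu+1$ integers
\[
\mu=4p(8\nu d+1)(29p)^b\Lambda\qquad(0\le b\le\nu),
\]
and let $C_3\Lambda$ be the largest. The corresponding intervals $[\mu/(4p),7\mu]$ are disjoint. Since $p^s\ge\Lambda^2$, for large $\Lambda$ their union contains at most $\nu$ elements of $\alpha_0\mathcal{J}$. Fix a $\mu$ whose interval contains none, and put
\[
I=\{j\in\Z:\ \mu/(2p)\le j\alpha_0\le6\mu\}.
\]
Then
\begin{equation}\label{gap}
|j-j_1|\,\alpha_0\ge\mu/(4p)\ge(8\nu d+1)\Lambda\qquad(j\in I,\ j_1\in\mathcal{J}).
\end{equation}
Let $P_I$ be the truncation of Laurent series to the degrees in $I$.

\begin{lem}\label{middle}
If $\mu\le\lambda(z)\le2\mu$, then $|\xi-P_I\xi|_{\alpha_0}\le p^{-\mu/2+O(1)}|\xi|_{\alpha_0}$.
\end{lem}

\begin{proof}
Write $\xi=\sum_j\xi_j\pi^j$. Bounding $\xi_j$ by the norms at $\alpha_0/p$ and $p\alpha_0$, and using \eqref{growth}, we get
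\[
\log_p\frac{|\xi_j\pi^j|_{\alpha_0}}{|\xi|_{\alpha_0}}\le\min\Bigl(\lambda(z)-\bigl(1-\tfrac1p\bigr)j\alpha_0,\ (p-1)j\alpha_0-\lambda(z)\Bigr)+O(1).
\]
The first entry is at most $-\mu$ if $j\alpha_0>6\mu$. The second is at most $-\mu/2$ if $j\alpha_0<\mu/(2p)$.
\end{proof}

\begin{lem}\label{low}
If $\lambda(z)\le\Lambda$, then $\|QP_I\|_{\alpha_0}\le p^{(\nu+1)M-\delta\Lambda}$.
\end{lem}

\begin{proof}
Let $\Omega_b$ be the generator of $\det\Fil_b$ given by the wedge product of the first $b$ graded basis vectors. It is a $\varphi$-eigenvector, and the valuation of its eigenvalue is at most $\nu d\Lambda$ in absolute value. The function $u_b(\alpha)=\log_p|\Omega_b|_\alpha$ is convex. By \eqref{growth}, its values at $\alpha_0/p$ and $p\alpha_0$ differ from $u_b(\alpha_0)$ by at most $2\nu d\Lambda$, for large $\Lambda$. Convexity then gives
\begin{equation}\label{flat}
\alpha_0|u_b'(\alpha_0)|\le4\nu d\Lambda,\qquad u_b(\alpha_\pm)\le u_b(\alpha_0)+4\nu d\,\delta\Lambda .
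\end{equation}

Let $j\in I$, and let $x$ be the image under $Q$ of $\pi^j$ times a standard basis vector. We may assume $x\ne0$. Let $p^{d_b}$ be the distance from $x$ to $\Fil_b\otimes F_{\alpha_0}$, so that $d_\nu=-\infty$ and $|x\wedge\Omega_b|_{\alpha_0}=p^{d_b}|\Omega_b|_{\alpha_0}$. Take the least $b$ with $d_b<d_{b-1}-M$. Then $d_0\le d_{b-1}+\nu M$.

Write $x=x'+x''$, with $x'\in\Fil_b\otimes F_{\alpha_0}$ and $|x''|_{\alpha_0}=p^{d_b}$. Then $x=Qx'+Qx''$ and $|Qx''|_{\alpha_0}<p^{d_{b-1}}$. By Proposition~\ref{Q},
\[
|x\wedge\Omega_{b-1}|_{\alpha_0}=|Qx'\wedge\Omega_{b-1}|_{\alpha_0}=|f|_{\alpha_0}|\Omega_b|_{\alpha_0},
\]
where $f$ has dominant degree $j_1\in\mathcal{J}$.

Now consider the convex function $\phi(\alpha)=\log_p|x\wedge\Omega_{b-1}|_\alpha+j\alpha$ on $[\alpha_-,\alpha_+]$. Since $\alpha_0$ is irrational, the norm of a Laurent series at $\alpha_0$ determines its dominant degree. The last display therefore implies
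\[
\phi'(\alpha_0)=j-j_1+u_b'(\alpha_0).
\]
By \eqref{gap} and \eqref{flat}, $\alpha_0|\phi'(\alpha_0)|\ge(4\nu d+1)\Lambda$. On the other hand, $\|Q\|_{\alpha_\pm}\le p^M$ gives $\phi(\alpha_\pm)\le M+u_{b-1}(\alpha_\pm)$. Choosing the endpoint toward which $\phi$ increases, we find
\[
\phi(\alpha_0)\le\phi(\alpha_\pm)-(4\nu d+1)\delta\Lambda\le M+u_{b-1}(\alpha_0)-\delta\Lambda .
\]
This says that $d_{b-1}+j\alpha_0\le M-\delta\Lambda$. Hence $|x|_{\alpha_0}\le p^{(\nu+1)M-\delta\Lambda}|\pi^j|_{\alpha_0}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
Rescale each $\pi^j$, for $j\in I$, by a power of $p$ so that its norm at $\alpha_0$ lies in $[1/p,1]$. In this basis, $\mathcal{B}=P_IQP_I$ is a finite matrix of $\nu\times\nu$ blocks. The blocks belong to $\cA_d$ and have norm at most $p^{M+1}$. Consider the finitely many functions
\[
p^{2^\nu(M+1)}\tr(b_1\cdots b_l),\qquad 1\le l\le2^\nu,
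\]
where the $b_i$ are blocks of $\mathcal{B}$. At good points they satisfy assertion 1, and by Lemma~\ref{low} they satisfy assertion 2.

Suppose that $\mu\le\lambda(z)\le2\mu$. We have $\mathcal{B}P_I\xi-P_I\xi=P_IQ(P_I\xi-\xi)$. By Lemma~\ref{middle}, for large $\Lambda$,
\[
|\mathcal{B}^{2^\nu}P_I\xi-P_I\xi|_{\alpha_0}\le p^{2^\nu M-\mu/2+O(1)}|\xi|_{\alpha_0}<|P_I\xi|_{\alpha_0}.
\]
So $\mathcal{B}^{2^\nu}$ has norm at least $1$, and some product of $2^\nu$ blocks has norm at least $1/p$. By Lemma~\ref{nagata}, the trace of some nonempty word of length at most $2^\nu$ in the blocks has valuation $O(M)$. This is assertion 3.

Each of our functions is a uniform limit of elements of $\HH\otimes\OO(B_s)$. Replace it by such an element $g_a$ that agrees with it modulo $p^\Lambda$. The three assertions still hold at good points. The $g_a$ are continuous, $\lambda$ is locally constant, and $B_s$ is open in $\W(\Cp)$. By the density of good points, the assertions hold at all points above $B_s$.
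\end{proof}

\section{Bounds on the Newton polygon}\label{bounds}

\subsection{A lower bound on the Newton polygon}

\begin{proof}[Proof of Part 1 of Theorem~\ref{main}]
We first treat $b=1$. For $i\ne j$, let $f_{ij}\ge1$ be minimal such that $w_i/w_j$ extends from $1+p^{2f_{ij}}\Z_p$ to a rigid analytic character of $1+p^{2f_{ij}}\OO_{\Cp}$. Then $f$ is an ultrametric on $\{1,\dots,n\}$. Since $v((1+T)^p-1)\ge\min(pv(T),v(T)+1)$, we have $p^{2f_{ij}}\le C_4/v_{ij}(w)$. The group
\[
J=\{g\in GL_n(\Z_p):v(g_{ij})\ge f_{ij}\text{ for }i\ne j\}
\]
therefore has index at most $C_4^d/\Delta(w)$ in $\Iw_p$.

Let $N'=J\cap N$, and let $\bar n(z)$ be the lower unipotent matrix with entries $p^{f_{ij}}z_{ij}$ for $i>j$. For $m\in N'$ and $z$ in the closed unit polydisc, Gaussian elimination gives
\[
m^{-1}\bar n(z)=\bar n(z')\,\tau\,m',
\]
with $\tau$ diagonal and $m'$ upper unipotent. Here $z'$, $\tau$ and $m'$ are integral analytic functions of $z$.

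We claim that $w(\tau)$ is a rigid analytic function of $z$ of absolute value $1$. Choose an element $i(S)$ in each ball $S$ of the ultrametric $f$. If $S$ is not the whole set, let $S^+$ be the next larger ball, let $f_S$ be the diameter of $S^+$, and put $\eta_S=w_{i(S)}/w_{i(S^+)}$. For the whole set put $\eta_S=w_{i(S)}$. Then
\[
w(\tau)=\prod_S\eta_S\Bigl(\prod_{i\in S}\tau_i\Bigr).
\]
The whole set contributes $1$, because $\det\tau=1$. For any other $S$ we have $f_{ij}\ge f_S$ whenever $i\in S$ and $j\notin S$. So the principal minor indexed by $S$ is multiplicative modulo $p^{2f_S}$ on matrices satisfying the congruences that define $J$. Hence $\prod_{i\in S}\tau_i\equiv1\pmod{p^{2f_S}}$, and $\eta_S$ is analytic there. This proves the claim.

Use $N'$ in place of $N_0$, as in Section~\ref{forms}. As $m$ runs over $N'/uN'u^{-1}$, so does $m'^{-1}$, since both index $JuJ/J$. Thus
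\[
U_pF(x\bar n(z))=\sum_{m\in N'/uN'u^{-1}}w(\tau)\,F\bigl(xmu\,\bar n((p^{i-j}z'_{ij}))\bigr).
\]
It follows that the finite-slope forms lie in the Banach space of those $F$ for which every $F(x\bar n(z))$ belongs to $\Cp\langle z\rangle$. This space is isomorphic to $\Cp\langle z\rangle^{h[\Iw_p:J]}$.

The formula also factors $U_p$ on this space as the substitution $z\mapsto pz$ on $\Cp\langle z\rangle^{h'}$, preceded and followed by maps of norm at most $1$. Here
\[
h'=h\,[\Iw_p:J]\,[N':uN'u^{-1}]\le C_5h/\Delta(w).
\]
The substitution is diagonal on monomials, and at most $h'a^d$ of its diagonal entries have valuation less than the integer $a$. So the $j$th smallest valuation is at least $(j/h')^{1/d}-1$. Summing over $j\le\ell$ gives
\begin{equation}\label{hodge}
v(P_\ell(w))\ge A_1(\Delta(w)/h)^{1/d}\ell^{1+1/d}-\ell .
\end{equation}
The right side is convex in $\ell$, so this proves the case $b=1$.

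For general $b$, let $w^\circ$ be the point with all coordinates zero in the component of $w$. Consider the shape $r'_{ij}=\min(1,v(T_i-T_j))$, where $T_0=0$. Then $w\in B(w^\circ,\ur')$, so \eqref{scaling} gives $\NP_w\ge b\NP_{B(w^\circ,\ur'/b)}$. Every $y\in B(w^\circ,\ur'/b)$ satisfies $v_{ij}(y)\ge\min(1,v_{ij}(w)/b)$. Applying \eqref{hodge} to all such $y$ finishes the proof.
\end{proof}

\subsection{An upper bound on the Newton polygon}

We return to the notation of Sections~\ref{nearby} and~\ref{separate}.

\begin{prop}\label{specialize}
For large $\Lambda$,
\[
\NN_w(3C_3\Lambda)\ge\NN_{B_s}(\Lambda)-O(\Lambda^{d-1}\log\Lambda).
\]
\end{prop}

\begin{proof}
Take $\mu$ and $\Theta$ from Theorem~\ref{barrier}, and put $\Theta_1=\min(1,2\Theta/(\delta\Lambda))$. Choose a positive rational $\varepsilon=O(\Lambda^{-1}\log\Lambda)$ such that $\Theta_1(z)\le\varepsilon$ whenever $\mu\le\lambda(z)\le2\mu$. Define
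\[
S(z)=\begin{cases}\Theta_1(z)-\varepsilon\,(3-\lambda(z)/\mu)&\text{if }\lambda(z)\le2\mu,\\[2pt]
\min\bigl(0,\ \Theta_1(z)-\varepsilon\,(3-\lambda(z)/\mu)\bigr)&\text{if }\lambda(z)\ge\mu.\end{cases}
\]
The two formulas agree where both apply. We have $-3\varepsilon\le S\le1$ everywhere, $S\ge1-3\varepsilon$ when $\lambda\le\Lambda$, and $S=0$ when $\lambda\ge3\mu$.

For $y\in B_s$, let $\Sigma(y)$ be the sum of $S(z)$ over the points $z$ above $y$, each counted with the dimension of its generalized eigenspace. Then
\begin{equation}\label{sandwich}
\NN_y(\Lambda)-3\varepsilon\,\NN_y(3\mu)\le\Sigma(y)\le\NN_y(3\mu).
\end{equation}

The number $\NN_{B_s}(\lambda)$ is the largest $\ell$ maximizing $\ell\lambda-v_{B_s}(P_\ell)$. If $v(P_\ell(y))=v_{B_s}(P_\ell)$ for this $\ell$, then $\NN_y(\lambda)=\NN_{B_s}(\lambda)$. Choose $y_0\in B_s$ at which this equality of valuations holds for both $\lambda=\Lambda$ and $\lambda=3\mu$. In the coordinates of $B_s$, restrict everything to the disc $\zeta\mapsto\zeta y_0$, $|\zeta|\le1$, which is centered at $w$. The two equalities hold outside finitely many residue discs.

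We claim that $-\Sigma$ extends to a continuous function on the closed Berkovich disc that is subharmonic on the open disc. Given a Berkovich point, choose rationals $\lambda'\in(\mu,2\mu)$ and $\lambda''>3\mu$ that are not slopes at that point. On an affinoid neighborhood $Y$ of the point, the Fredholm series factors at $\lambda'$ and $\lambda''$. By Riesz theory \cite[Theorem 3.3]{buzzard}, the forms of slope less than $\lambda'$, and those of slope between $\lambda'$ and $\lambda''$, make up two finite projective Hecke-stable $\OO(Y)$-modules.

On each such module $\mathcal{M}$, only one formula for $S$ is needed. That formula is a minimum of expressions $a\,v(g(z))+a'\,v(U_p(z))+a''$, with $g$ one of the $g_a$, with rational coefficients, and with $a,a'\ge0$. So a positive integer multiple of $S$ equals $\min_iv(\phi_i(z))$ for finitely many commuting endomorphisms $\phi_i$ of $\mathcal{M}$. By Gauss's lemma, the sum of $\min_iv(\phi_i(z))$ over the fiber at $y$ is the least valuation of a coefficient of the polynomial
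\[
\det\Bigl(\sum_iX_i\phi_i\ \Big|\ \mathcal{M}_y\Bigr).
\]
These coefficients are analytic functions of $y$. They have no common zero, because $S$ is finite. Thus on $Y$ the function $-\Sigma$ is a positive combination of functions $\max_i\log|f_i|$, where the $f_i\in\OO(Y)$ have no common zero. This proves the claim.

By the maximum principle \cite[Chapter 8]{br}, $\Sigma(w)$ is at least the value of $\Sigma$ at the Gauss point. That value is the limit of $\Sigma(y)$ along any sequence of points in distinct residue discs. So \eqref{sandwich} gives
\[
\NN_w(3\mu)\ge\NN_{B_s}(\Lambda)-3\varepsilon\,\NN_{B_s}(3\mu).
\]
Finally, $\Delta$ is bounded away from zero on $B_{s_0}$, so \eqref{hodge} gives $\NN_{B_s}(3\mu)=O(\Lambda^d)$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{main}]
Apply Propositions~\ref{generic} and~\ref{specialize} with $\Lambda=\lfloor\lambda/(3C_3)\rfloor$. They give
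\begin{equation}\label{count}
\NN_w(\lambda)\ge c_2h\lambda^d/\Delta(w)
\end{equation}
for all large $\lambda$. For large $x$, take $\lambda=(x\Delta(w)/(c_2h))^{1/d}$. Then the slopes of $\NP_w$ on $[0,x]$ are at most $\lambda$, so $\NP_w(x)\le\lambda x$. This is the assertion, with $A_2=c_2^{-1/d}$.
\end{proof}

\section{Fibers of the eigenvariety over weight space}\label{fibers}

\begin{cor}
For every $w\in\W(\Cp)$,
\[
c_3\,h\prod_{i<j}\Bigl(1+\frac{\lambda}{v_{ij}(w)}\Bigr)\le\NN_w(\lambda)\le C_6\,h\prod_{i<j}\Bigl(1+\frac{\lambda}{v_{ij}(w)}\Bigr).
\]
The upper bound holds for all $\lambda\ge0$, and the lower bound holds for all sufficiently large $\lambda$.
\end{cor}

\begin{proof}
The lower bound follows from \eqref{count}, since $v_{ij}(w)\le1$. For the upper bound, let $\lambda>0$ and $x=\NN_w(\lambda)$, so that $\NP_w(x)\le\lambda x$. Part 1 of Theorem~\ref{main}, with $b=\min(1,\lambda)$, gives
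\[
x\le(2/A_1)^d\,h\prod_{i<j}\max(1,\lambda/v_{ij}(w)).
\]
The case $\lambda=0$ follows by letting $\lambda$ decrease to $0$.
\end{proof}

For $n\ge3$, the growth of the slopes is therefore not determined by the distances $v(T_i)$ to the boundary. Take $T_n=0$ and $v(T_1)=\dots=v(T_{n-1})=\epsilon<1$. If every difference $T_i-T_j$ has valuation $\epsilon$, then $\Delta(w)^{1/d}=\epsilon$, and the slopes shrink in proportion to $\epsilon$, as in rank $2$. If instead $T_1=\dots=T_{n-1}$, then $\Delta(w)^{1/d}=\epsilon^{2/n}$. For large $x$, the second polygon lies above the first by a factor comparable to $\epsilon^{2/n-1}$, which is unbounded as $\epsilon\to0$.

\end{document}
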